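\documentclass{siamltex}
\usepackage{amsmath,amsfonts,algorithm,algpseudocode}
\def\C{{\mathbb C}}
\def\E{{\mathbb E}}
\def\D{{\cal D}}
\def\M{{\cal M}}

\title{Spectral Transformation for Estimating the Distance to Uncontrollability in Nearly Cubic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The distance to uncontrollability of a pair $(A,B)$ with $A$ of order $n$ is the minimum over all complex shifts $z$ of the smallest singular value of $[A-zI,\,B]$. The best methods known to estimate it within a fixed factor take $O(n^6)$ operations with dense eigensolvers, or $O(n^4)$ on average and $O(n^5)$ in the worst case with iterative ones. This paper shows that $O(n^3)$ operations suffice, apart from logarithmic factors, for every pair and any number of inputs. The algorithm is randomized, and relative accuracy $\epsilon$ costs a further factor $\epsilon^{-2}$. It applies a spectral transformation to a random splitting of the columns of the pencil. The transformed matrix has the same distribution at every shift, however ill conditioned the shifted matrix is. This implies that a nearly linear number of trial shifts contains an almost optimal one, and that each can be examined in nearly quadratic time. When the number of inputs is bounded, the algorithm uses only standard dense factorizations and the guarantee holds in floating point arithmetic, with an absolute error proportional to the unit roundoff.
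\end{abstract}

\section{Introduction}
\label{sec:intro}

The {\em distance to uncontrollability} of the system $\dot x=Ax+Bu$, with $A\in\C^{n\times n}$ and $B\in\C^{n\times m}$, is the smallest value of $\|[\Delta A,\Delta B]\|_2$ for which $(A+\Delta A,B+\Delta B)$ is uncontrollable. It was introduced by Paige \cite{paige} as a numerically meaningful replacement for rank tests, and Eising \cite{eising} showed that it equals
\begin{equation}
\label{eq:tau}
\tau=\min_{z\in\C}\sigma_n(M(z)),\qquad M(z)=[A-zI,\ B].
\end{equation}
The function being minimized is not convex and its minima can be very narrow. Most dense problems of linear control can be solved in $O(n^3)$ operations, but to our knowledge it has remained open whether $\tau$ can be estimated reliably, even within a factor of two, at a comparable cost. The purpose of this paper is to show that it can. For $\|[A,B]\|_2\le1$ and $\epsilon,\delta\in(0,1]$, we compute an upper bound $\hat\tau$ on $\tau$ that with probability at least $4/5$ satisfies
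\begin{equation}
\label{eq:goal}
\hat\tau\le(1+\epsilon)\tau+2\delta,
\end{equation}
using an expected $O(n^3\epsilon^{-2}\ell^6)$ operations, where $\ell=\ln(32n/(\epsilon\delta))$. The best of $k$ independent runs fails with probability at most $5^{-k}$.

We keep the normalization $\|[A,B]\|_2\le1$ throughout. We also assume $1\le m\le n$, since \eqref{eq:tau} depends on $B$ only through $BB^*$. Operation counts refer to ordinary matrix multiplication. A {\em Gaussian matrix} has independent complex normal entries of mean zero and variance one. The open disk with center $z$ and radius $r$ is $\D(z,r)$, and $\preceq$ is the semidefinite order.

The usual test of controllability is a unitary reduction to staircase form. It takes $O(n^3)$ operations, but a pair can be nearly uncontrollable without any small block appearing in that form. Local minimization of \eqref{eq:tau}, as in \cite{elhe}, can stop at the wrong minimum. The global searches of \cite{byers,gane} are reliable, but their cost grows like a power of $1/\tau$, so that they are slowest on the pairs of most interest.

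The first method with a cost polynomial in $n$ is due to Gu \cite{gu}. It estimates $\tau$ within a factor of two by solving eigenvalue problems of order proportional to $n^2$, at $O(n^6)$ operations each. Burke, Lewis, and Overton \cite{blo} extended it to arbitrary accuracy. Gu, Mengi, Overton, Xia, and Zhu \cite{gmoxz} extracted only the real eigenvalues of these problems by shifted and inverted iterations, which reduces the cost to $O(n^4)$ on average and $O(n^5)$ in the worst case. Mitchell \cite{mitchell} replaced the large problems by adaptive interpolation of a function costing $O(n^3)$ per value. This is often much faster, but we know of no a priori bound on the number of values.

Our construction resembles, and takes notation and a residual argument from, Stewart's analysis \cite{stewart} of the spectral transformation for dense symmetric semidefinite pencils. He solves $C_aX=C_b$, where $C_a$ is a factor of the shifted matrix and $C_b$ is a factor of the other matrix of the pencil. He shows that the conditioning of $C_a$ does not matter if $X$ is of moderate size, and he relates the size of $X$ to the distance from the shift to the nearest eigenvalue. We take $C_a$ and $C_b$ to be two random blocks of columns of the shifted pencil. Then $X$ is likely to be of moderate size at any given shift, and we use this twice. It shows that $\sigma_n(M(z))$ cannot have a pronounced minimum unless $C_a$ tends to have an eigenvalue nearby. It also reduces an ill conditioned least squares problem at each shift to a problem with a known spectrum.

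Several other ingredients are borrowed. Comparing eigenvalues under random feedback is an old test for exact controllability \cite{dgw}, and random projections of pencils have been analyzed for other purposes in \cite{hmp,shao}. The use of Jensen's formula with an exponential moment comes from the theory of Gaussian analytic functions \cite{sodin}. The evaluation method for small $m$ is essentially that of Wright and Trefethen \cite{wrtr}, and the solver used for large $m$ is an instance of recursive sketched preconditioning as developed by Derezi\'nski and Sidford \cite{desi}.

The algorithm is derived in \S\ref{sec:alg}. The theorem that locates the minimum is proved in \S\ref{sec:location}, and \S\ref{sec:errors} extends it to computed eigenvalues. Accuracy and cost are treated for bounded $m$ in \S\ref{sec:small} and for arbitrary $m$ in \S\ref{sec:large}. The results and their limitations are reviewed in \S\ref{sec:summary}.

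\section{Derivation of the Algorithm}
\label{sec:alg}

We first append $n$ columns to keep the pencil away from rank deficiency. Let $\hat B=[B,\ \delta I]$, which has $w=n+m\le2n$ columns, and define
\[
\hat M(z)=[A-zI,\ \hat B],\qquad K(z)=\hat M(z)\hat M(z)^*,\qquad s(z)=\sigma_n(\hat M(z)).
\]
Since $s(z)^2=\sigma_n(M(z))^2+\delta^2$, the minimizers are unchanged. For a unit vector $y$, the norm of $y^*M(z)$ is smallest at $z=y^*Ay$. We can therefore fix a global minimizer $z_0$ with $|z_0|\le1$. With $s_0=s(z_0)$ we have
\begin{equation}
\label{eq:sbounds}
\delta\le s_0\le\min(\sqrt2,\ \tau+\delta),\qquad s(z)\ge|z|-1.
\end{equation}

Let $\Omega$ be a Haar distributed unitary matrix of order $n+w$, partitioned into blocks $\Omega_{ij}$ with $\Omega_{11}$ of order $n$. Split the columns as
\[
\hat M(z)\Omega=[C_a(z),\ C_b(z)],
\]
where $C_a(z)$ is square. Where $C_a(z)$ is nonsingular, define
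\[
X(z)=C_a(z)^{-1}C_b(z),\qquad W(z)=I+X(z)X(z)^*,
\]
\[
\kappa(z)=\|W(z)\|_2^{1/2},\qquad d(z)=(\det W(z))^{1/2}.
\]

\begin{lemma}
\label{lm:transform}
If $C_a(z)$ is nonsingular, then
\begin{equation}
\label{eq:factor}
K(z)=C_a(z)W(z)C_a(z)^*,\qquad \|C_a(z)^{-1}\|_2\le\kappa(z)/\delta .
\end{equation}
If also $\Omega_{11}$ is nonsingular, $F=\Omega_{21}\Omega_{11}^{-1}$, and $A_F=A+\hat BF$, then $C_a(z)=(A_F-zI)\Omega_{11}$ and
\begin{equation}
\label{eq:Xformula}
X(z)=\Omega_{11}^{-1}\Omega_{12}+\Omega_{11}^{-1}(A_F-zI)^{-1}\hat B(\Omega_{22}-F\Omega_{12}).
\end{equation}
\end{lemma}
\begin{proof}
As $\Omega$ is unitary, $K=C_aC_a^*+C_bC_b^*=C_aWC_a^*$. The norm bound follows from $W=C_a^{-1}KC_a^{-*}\succeq\delta^2C_a^{-1}C_a^{-*}$. For the rest, substitute $A=A_F-\hat BF$ into $C_a=(A-zI)\Omega_{11}+\hat B\Omega_{21}$ and $C_b=(A-zI)\Omega_{12}+\hat B\Omega_{22}$.
\end{proof}

Thus the eigenvalues of the pencil $C_a(z)$ are those of a closed loop matrix with random feedback, and $X(z)$ is a shifted and inverted form of that matrix. The next lemma shows that $X(z)$ carries none of the ill conditioning of $K(z)$.

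\begin{lemma}
\label{lm:law}
For each fixed $z$, the matrix $X(z)$ has the distribution of $G_1^{-1}G_2$, where $G_1$ and $G_2$ are independent Gaussian matrices of sizes $n\times n$ and $n\times w$. Moreover
\[
\E\,\kappa(z)\le8n,\qquad \E\,d(z)\cdot\E\,d(z)^{-1}\le2\sqrt n .
\]
\end{lemma}
\begin{proof}
The matrix $K^{-1/2}\hat M$ has orthonormal rows. Hence $K^{-1/2}[C_a,C_b]$ is distributed as $n$ rows of a Haar unitary matrix, that is, as $U=(GG^*)^{-1/2}G$ with $G=[G_1,G_2]$. The left factors cancel in $C_a^{-1}C_b$, which proves the first claim.

The variable $n\sigma_n(G_1)^2$ is exponential with mean one \cite{edelman}, so $\E\|G_1^{-1}\|_2=\sqrt{\pi n}$. Applying the standard bound for real Gaussian matrices \cite{dasz} to the real and imaginary parts gives $\E\|G_2\|_2\le\sqrt2(\sqrt n+\sqrt w)$. Thus $\E\kappa\le1+\E\|X\|_2\le1+6.1n\le8n$.

In the Gaussian model $|\det G_1|=H/d$, where $H=(\det GG^*)^{1/2}$. By right unitary invariance, $GG^*$ is independent of $U$, so $H$ is independent of $d$. Since $\E H\cdot\E H^{-1}\ge1$, we obtain
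\[
\E d\cdot\E d^{-1}\le\E|\det G_1|\cdot\E|\det G_1|^{-1}.
\]
Now $|\det G_1|^2$ is a product of independent gamma variables of shapes $1,\dots,n$, and $\Gamma(j+\frac12)^2\le j\,\Gamma(j)^2$. The right side is therefore
\[
\prod_{j=1}^n\frac{\Gamma(j+\frac12)\Gamma(j-\frac12)}{\Gamma(j)^2}\le\prod_{j=1}^n\frac{j}{j-\frac12}=4^n\binom{2n}{n}^{-1}\le2\sqrt n .
\]
\end{proof}

The two lemmas suggest that $\det K(z)$ and $|\det C_a(z)|^2$ vary together, so that minima should attract eigenvalues. We do not know the width of the global minimum, and so we try shifts at all scales around each eigenvalue. This gives Algorithm~\ref{alg:main}, in which
\begin{equation}
\label{eq:p}
p=\frac{\epsilon}{32\ln(32n/\epsilon)},\qquad L=\left\lceil\log_2\frac{32n}{\epsilon\delta}\right\rceil .
\end{equation}
It solves $O(\epsilon^{-1}\ell)$ eigenvalue problems of order $n$ and produces $O(n\epsilon^{-1}\ell^2)$ trial shifts. All random choices are independent.

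\begin{algorithm}
\caption{Spectral Transformation for \eqref{eq:tau}}
\label{alg:main}
\begin{algorithmic}
\Require $\|[A,B]\|_2\le1$ and $\epsilon,\delta\in(0,1]$
\State ${\cal Z}\gets\emptyset$
\For{$\lceil500/p\rceil$ trials}
\State Draw $\Omega$ and compute the finite eigenvalues $\lambda_i$ of $C_a(z)$
\For{each $\lambda_i$ and each $j=0,\dots,L$}
\State Draw $z$ uniformly from $\D(\lambda_i,2^{4-j})$, and add it to ${\cal Z}$ if $|z|\le3$
\EndFor
\EndFor
\State Estimate $\sigma_n(M(z))$ for each $z\in{\cal Z}$ as in \S\ref{sec:small} or \S\ref{sec:large}
\State \Return the smallest estimate $\hat\tau$ and its shift ($\hat\tau=1$ if there is none)
\end{algorithmic}
\end{algorithm}

We make two assumptions about the eigenvalue computations.
\begin{enumerate}
\item In each trial the computed $\lambda_i$ are the exact finite eigenvalues of a pencil $C_a(z)+E_0+zE_1$ with $\|E_0\|_2,\|E_1\|_2\le\eta$. The errors may depend on $\Omega$ in any way.
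\item The error level satisfies
\begin{equation}
\label{eq:eta}
\eta\le10^{-5}\,p\,\delta/n^3 .
\end{equation}
\end{enumerate}

\section{Location of the Eigenvalues}
\label{sec:location}

Call a shift {\em good} if $s(z)\le e^{\epsilon/4}s_0$. By \eqref{eq:sbounds}, a good shift satisfies $|z|<3$. The following theorem shows that there is a disk which consists largely of good shifts and which is reasonably likely to contain an eigenvalue.

\begin{theorem}
\label{th:location}
There is a radius $r$, independent of $\Omega$, with $\epsilon\delta/(8n)\le r<4$, such that
\begin{enumerate}
\item[(a)] the good shifts fill at least half the area of $\D(z_0,r)$, and
\item[(b)] with probability at least $p$, the pencil $C_a(z)$ has an eigenvalue in $\D(z_0,r)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\M_t$ denote the mean over the circle $|z-z_0|=t$, and put
\[
h(z)=\tfrac12\ln\det K(z)=\sum_{j=1}^n\ln\sigma_j(\hat M(z)),\qquad \nu(t)=\M_th-h(z_0).
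\]
The function $\nu$ is continuous. The product of the $n-1$ largest singular values of $\hat M(z)$ is the norm of its $(n-1)$st compound matrix, whose entries are polynomials in $z$. The logarithm of this norm is $h-\ln s$, which is therefore subharmonic. Its mean value inequality reads
\begin{equation}
\label{eq:meanbound}
\M_t\ln(s/s_0)\le\nu(t).
\end{equation}

We next relate $\nu$ to the eigenvalues. Almost surely $\det C_a(z)$ is a polynomial of degree $n$ that does not vanish at $z_0$. Let $\lambda_i$ be its zeros and define
\[
Y(t)=\sum_{i=1}^n\max\left(0,\ \ln\frac{t}{|\lambda_i-z_0|}\right).
\]
By \eqref{eq:factor}, $\ln|\det C_a|=h-\ln d$. Jensen's formula then gives
\begin{equation}
\label{eq:jensen}
Y(t)=\nu(t)-\M_t\ln d+\ln d(z_0).
\end{equation}
By Lemma~\ref{lm:law}, $\ln d(z)$ is nonnegative and integrable, and its distribution does not depend on $z$. Thus $\E Y(t)=\nu(t)$. In particular, $\nu$ is nondecreasing.

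Each singular value of $\hat M(z)$ is at least $\delta$ and is Lipschitz in $z$ with constant one, so $\nu(t)\le nt/\delta$. On the circle of radius $4$ we have $s\ge2$, so \eqref{eq:meanbound} gives $\nu(4)\ge\ln\sqrt2>1/8$. We can thus choose $r$ in the stated range with
\[
\nu(r)=\epsilon/8 .
\]
By \eqref{eq:meanbound} and monotonicity, the mean of $\ln(s/s_0)$ over $\D(z_0,r)$ is at most $\epsilon/8$. This function is nonnegative because $z_0$ is a global minimizer. Markov's inequality gives (a).

For (b), write $Y=Y(r)$ and $\nu=\nu(r)$, and let $\rho$ be the probability that $Y>0$. This is the probability to be estimated, and it is positive because $\E Y>0$. Using \eqref{eq:jensen}, the Cauchy--Schwarz inequality, convexity of the exponential, and Lemma~\ref{lm:law}, we find
\[
\E e^{(Y-\nu)/2}\le\left(\E e^{-\M_r\ln d}\cdot\E\, d(z_0)\right)^{1/2}
\le\left(\E d^{-1}\cdot\E d\right)^{1/2}\le\sqrt2\,n^{1/4}.
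\]
The conditional mean of $Y$ given $Y>0$ is $\nu/\rho$, so convexity also gives $\E e^{Y/2}\ge\rho e^{\nu/(2\rho)}$. With $\alpha=\nu/(2\rho)$, the two inequalities imply
\[
\alpha\le\ln\alpha+\ln(2/\nu)+\nu/2+\ln(\sqrt2\,n^{1/4})\le\alpha/2+\ln(4n/\nu),
\]
where we used $\ln\alpha\le\alpha/2$ and $\nu\le1/8$. Hence $\alpha\le2\ln(4n/\nu)$ and $\rho\ge\nu/(4\ln(4n/\nu))=p$.
\end{proof}

The theorem makes no assumption about the number of local minima, the normality of $A$, or the separation of singular values.

\section{Decomposition Errors}
\label{sec:errors}

The eigenvalues of $C_a(z)$ can be very sensitive. We need only that a computed eigenvalue stay within a distance comparable to $r$, and this is again controlled by the size of $X$.

\begin{theorem}
\label{th:list}
Under the two assumptions of \S\ref{sec:alg}, the set ${\cal Z}$ contains a good shift with probability at least $0.96$.
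\end{theorem}
\begin{proof}
Consider one trial, and let $r$ be as in Theorem~\ref{th:location}. Put $b=r/(2n+2)$ and
\[
J=\frac{1}{\pi b^2}\int_{\D(z_0,2r)}\|C_a(z)^{-1}\|_2\,d{\rm area}(z).
\]
By \eqref{eq:factor} and Lemma~\ref{lm:law},
\[
\E J\le16(n+1)^2\cdot8n/\delta\le512n^3/\delta .
\]
By \eqref{eq:eta}, the event $10\eta J\ge1$ has probability at most $p/2$. So with probability at least $p/2$ we have both $10\eta J<1$ and an exact eigenvalue in $\D(z_0,r)$. Assume that this happens.

Divide $r<|z-z_0|<2r$ into $n+1$ open annuli of width $2b$. One of them contains no eigenvalue. The function $\|C_a(z)^{-1}\|_2$ is subharmonic there, so at each point of the middle circle it is bounded by its mean over a disk of radius $b$, and hence by $J$. On that circle $|z|<9$, so
\[
\|C_a(z)^{-1}(E_0+zE_1)\|_2\le10\eta J<1 .
\]
Thus $C_a(z)+t(E_0+zE_1)$ is nonsingular on the circle for $0\le t\le1$. By the argument principle, the number of eigenvalues inside does not depend on $t$. Some computed $\lambda_i$ therefore lies in $\D(z_0,2r)$.

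Since $3r<16$ and $2^{4-L}\le4r$, one of the radii $2^{4-j}$ lies in $[3r,6r)$. The disk of that radius about $\lambda_i$ contains $\D(z_0,r)$ and has at most $36$ times its area. By part (a) of Theorem~\ref{th:location}, the shift drawn from it is good with probability at least $1/72$. Each trial thus succeeds with probability at least $p/144$, and all trials fail with probability at most $e^{-500/144}<0.04$.
\end{proof}

\section{Accuracy with Bounded $m$}
\label{sec:small}

In this section the computation is done in floating point arithmetic with unit roundoff $u$. The eigenvalues are found by the $QZ$ algorithm, which we count, as is customary, as a backward stable computation costing $O(n^3)$ operations.

We compute once a unitary $Q$ for which $Q^*B$ is upper triangular and $Q^*AQ$ has lower bandwidth $m$. For every $z$, the matrix $[Q^*B,\ Q^*AQ-zI]$ is then upper trapezoidal. Applying $n$ reflectors of order $m+1$ on the right reduces it to a triangular matrix $R$ of order $n$ in $O(n^2m)$ operations. If $R$ has a zero on its diagonal, the estimate for $z$ is zero. Otherwise we take a uniformly random unit vector $x_0$ and perform $q=\lceil2\epsilon^{-1}\ln(20n)\rceil$ steps of inverse iteration,
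\begin{equation}
\label{eq:invit}
(R_j+\Delta_j)x_j=\rho_jx_{j-1},\qquad\|x_j\|_2=1,\quad\rho_j>0 .
\end{equation}
Here $R_j=R$ for odd $j$ and $R_j=R^*$ for even $j$, and $\Delta_j$ collects the rounding errors of the step. The estimate for $z$ is $\min_j\rho_j$.

Standard analysis of reflectors and triangular solves \cite{higham} provides an $\eta$, equal to $u$ times a polynomial in $n$, for which the first assumption of \S\ref{sec:alg} holds and
\begin{equation}
\label{eq:Rerr}
|\sigma_n(R)-\sigma_n(M(z))|\le\eta,\qquad\|\Delta_j\|_2\le\eta .
\end{equation}
Errors from rounding the random quantities are included in $\eta$.

\begin{theorem}
\label{th:small}
Let $\eta$ be as above and suppose that \eqref{eq:eta} holds. Then Algorithm~\ref{alg:main} uses $O(n^3\epsilon^{-1}\ell^2(m+\epsilon^{-1}\ell))$ operations. Its result always satisfies $\hat\tau\ge\tau-2\eta$, and it satisfies \eqref{eq:goal} with probability at least $0.9$.
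\end{theorem}
\begin{proof}
Each of the $O(n\epsilon^{-1}\ell^2)$ shifts costs $O(n^2(m+q))$ operations, which dominates the other work. Let $\sigma=\sigma_n(R)$. Taking norms in \eqref{eq:invit} gives $\rho_j\ge\sigma-\eta$, and \eqref{eq:Rerr} gives the lower bound.

Now let $z$ be the first good shift in ${\cal Z}$. We may assume that $R$ is nonsingular, since otherwise $\hat\tau=0$. Let $v_0$ and $v_1$ be unit vectors with $Rv_1=\sigma v_0$ and $R^*v_0=\sigma v_1$. Put $a_j=|v_0^*x_j|$ for even $j$ and $a_j=|v_1^*x_j|$ for odd $j$. Multiplying \eqref{eq:invit} by $v_0^*$ or $v_1^*$ gives
\[
\rho_ja_{j-1}\le\sigma a_j+\eta .
\]
With probability at least $0.95$ we have $a_0^2\ge1/(20n)$. Suppose that $\rho_j>e^{\epsilon/4}\sigma+\eta/a_0$ for every $j\le q$. Induction then shows that $a_j>e^{\epsilon/4}a_{j-1}$, so $a_q>e^{q\epsilon/4}a_0\ge1$, which is impossible. Consequently
\[
\hat\tau\le e^{\epsilon/4}\left(s(z)+\eta\right)+\eta\sqrt{20n}
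\le e^{\epsilon/2}(\tau+\delta)+7\sqrt n\,\eta\le(1+\epsilon)\tau+2\delta .
\]
Theorem~\ref{th:list} supplies a good shift with probability at least $0.96$.
\end{proof}

Condition \eqref{eq:eta} allows $\delta$ to be as small as $u$ times a polynomial in $n/\epsilon$. The error bound therefore contains no condition number and no square root of $u$.

\section{Inverse Iteration and the Effect of Large $m$}
\label{sec:large}

When $m$ is comparable to $n$, the preceding method spends $O(n^3)$ operations on each shift. We now remove the dependence on $m$ by using the factorization \eqref{eq:factor}. In this section arithmetic is exact, square roots and random samples have unit cost, and eigenvalue problems are solved approximately by an algorithm with a proven operation count. We use two published results.
\begin{enumerate}
\item[(i)] Given an $n\times n$ matrix $T$ with $\|T\|_2\le1$ and $\eta\in(0,1)$, a randomized algorithm using $O(n^3\ln^2(n/\eta))$ operations finds, with probability at least $1-14/n$, a matrix $V$ and a diagonal $\Lambda$ with $\|T-V\Lambda V^{-1}\|_2\le\eta$ \cite{bgks}.
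\item[(ii)] A sum $\sum_{i=1}^nc_i/(\lambda_i-z)$ can be evaluated at $n$ points other than the $\lambda_i$ in $O(n\ln^2n)$ operations \cite{gera}.
\end{enumerate}
We assume that $n$ is at least an absolute constant $n_0$. A smaller pair can be padded to $(A\oplus0,\ B\oplus I)$ without changing $\tau$.

Let $\eta$ equal the right side of \eqref{eq:eta}. We apply (i) to a scaled copy of $A_F$, repeating it until the residual has Frobenius norm at most $\eta$. The proof of Lemma~\ref{lm:law} shows that $\|\Omega_{11}^{-1}\|_2$ has the distribution of $\kappa$. Since $\|A_F\|_2\le1+\sqrt2\|\Omega_{11}^{-1}\|_2$, the expected cost is $O(n^3\ell^2)$. The result is
\begin{equation}
\label{eq:diag}
A_F+E=V\Lambda V^{-1},\qquad\|E\|_2\le\eta ,
\end{equation}
so the first assumption of \S\ref{sec:alg} holds with $E_0=E\Omega_{11}$ and $E_1=0$.

The decomposition \eqref{eq:diag} makes systems with $C_a(z)$ cheap for every $z$. The remaining factor $W(z)$ is handled by the next lemma, which is proved in Appendix~\ref{app}.

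\begin{lemma}
\label{lm:solver}
Let $n\ge n_0$ and let $X$ be distributed as in Lemma~\ref{lm:law}. There is a deterministic procedure that, given an $n\times w$ matrix $\tilde X$, applies a Hermitian matrix $Z$ depending only on $\tilde X$ and $\epsilon$ to a vector in $O(n^2\ell^3)$ operations. With probability at least $0.9$, we have $\kappa\le160n$ and
\[
e^{-\epsilon/4}(I+\tilde X\tilde X^*)^{-1}\preceq Z\preceq(I+\tilde X\tilde X^*)^{-1}
\]
for every $\tilde X$ with $\|\tilde X-X\|_2\le1/(10\sqrt w)$.
\end{lemma}

After ${\cal Z}$ has been formed, we draw one more $\Omega$ and compute \eqref{eq:diag}. A tilde marks quantities defined with $A+E$ in place of $A$. By Lemma~\ref{lm:transform},
\[
\tilde C_a(z)^{-1}=\Omega_{11}^{-1}V(\Lambda-zI)^{-1}V^{-1},
\]
and each entry of $\tilde X(z)$ is a constant plus a sum of the form in (ii). Treating the shifts in groups of $n$, we form all the matrices $\tilde X(z)$ explicitly at a cost of $O(n^2\ln^2n)$ per shift. For each shift we take a uniformly random unit vector $x_0$ and compute
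\[
y=P^qx_0,\qquad P=\tilde C_a(z)^{-*}Z\,\tilde C_a(z)^{-1},\qquad q=\lceil\epsilon^{-1}\ln(20n)\rceil .
\]
The estimate is $\|y^*M(z)\|_2/\|y\|_2$. A shift is discarded if it is an eigenvalue of $\Lambda$ or if $y=0$.

\begin{theorem}
\label{th:large}
For every $m\le n$, this version of Algorithm~\ref{alg:main} uses an expected $O(n^3\epsilon^{-2}\ell^6)$ operations. Its result always satisfies $\hat\tau\ge\tau$, and it satisfies \eqref{eq:goal} with probability at least $4/5$.
\end{theorem}
\begin{proof}
Each of the $O(n\epsilon^{-1}\ell^2)$ shifts costs $O(n^2\epsilon^{-1}\ell^4)$ operations, and the decompositions cost an expected $O(n^3\epsilon^{-1}\ell^3)$ in all. Every estimate is at least $\sigma_n(M(z))\ge\tau$.

Let $z$ be the first good shift in ${\cal Z}$. It is independent of the last $\Omega$, so Lemma~\ref{lm:solver} applies to $X=X(z)$. Assume the event of that lemma. By \eqref{eq:factor} and \eqref{eq:eta}, $\|C_a^{-1}\|_2\,\eta\le1/2$. Since $\tilde C_a=C_a+E\Omega_{11}$, it follows that $\|\tilde C_a^{-1}\|_2\le2\kappa/\delta$. Also $\tilde C_b=C_b+E\Omega_{12}$, so
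\[
\tilde C_a(\tilde X-X)=E(\Omega_{12}-\Omega_{11}X),
\]
and the right side has norm at most $\eta\kappa$. Using $\kappa\le160n$, $p\le1/100$, and \eqref{eq:eta}, we obtain
\[
\|\tilde X-X\|_2\le2\eta\kappa^2/\delta\le1/(10\sqrt w).
\]
Lemma~\ref{lm:solver} and \eqref{eq:factor} now give $e^{-\epsilon/4}\tilde K^{-1}\preceq P\preceq\tilde K^{-1}$.

Let $\theta_1\ge\dots\ge\theta_n>0$ be the eigenvalues of $P$, and let $c_i$ be the squared moduli of the components of $x_0$ along corresponding orthonormal eigenvectors. With probability at least $0.95$, $c_1\ge1/(20n)$. Since $\sum c_i=1$, H\"older's inequality gives
\[
\frac{y^*\tilde Ky}{y^*y}\le\frac{y^*P^{-1}y}{y^*y}
=\frac{\sum c_i\theta_i^{2q-1}}{\sum c_i\theta_i^{2q}}
\le\Big(\sum c_i\theta_i^{2q}\Big)^{-1/(2q)}\le\frac{e^{\epsilon/2}}{\theta_1}\le e^{3\epsilon/4}\tilde s(z)^2 .
\]
Replacing $A$ by $A+E$ changes $\hat M(z)$ by at most $\eta$ in norm. Hence
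\[
\hat\tau\le e^{3\epsilon/8}(s(z)+\eta)+\eta\le e^{5\epsilon/8}(\tau+\delta)+3\eta\le(1+\epsilon)\tau+2\delta .
\]
The failure probabilities sum to at most $0.04+0.1+0.05<1/5$.
\end{proof}

The estimate comes with a certificate. If $y$ is scaled to unit length, then $[\Delta A,\Delta B]=-yy^*M(z)$ has norm $\hat\tau$, and $z$ is an uncontrollable mode of the perturbed pair.

\section{Summary}
\label{sec:summary}

The distance to uncontrollability can be estimated within any fixed factor greater than one in $O(n^3)$ operations, apart from logarithmic factors. This improves the average cost in \cite{gmoxz} by nearly a factor of $n$ and its worst case cost by nearly $n^2$. A substantial further reduction would also apply to estimating the smallest singular value of a dense matrix, since $\tau=\sigma_n(B)$ when $A=0$ and $m=n$. For bounded $m$, the algorithm needs only the $QZ$ algorithm, reflectors, and triangular solves, and its guarantee holds in working precision.

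There are several limitations. The upper bound is certain, but its near optimality holds only with high probability. The cost is polynomial in $1/\epsilon$, so the methods of \cite{blo,gmoxz} keep an advantage when many digits of the global minimum must be guaranteed. The version for large $m$ has been analyzed only in exact arithmetic, and we do not claim that it is practical. We have not run numerical experiments or tried to optimize the constants. Finally, \eqref{eq:tau} allows complex perturbations, and the corresponding problem for real perturbations is not covered.

\appendix
\section{Proof of Lemma~\ref{lm:solver}}
\label{app}

We need one standard estimate. There is an absolute $c>0$ such that the singular values of an $a\times b$ Gaussian matrix with $a\ge b$ satisfy
\begin{equation}
\label{eq:gauss}
|\sigma_j-\sqrt a|\le\sqrt b+t
\end{equation}
except with probability $4be^{-ct^2}$. Indeed, the matrix has the singular values of a bidiagonal matrix whose entries are norms of Gaussian vectors, of lengths $a,\dots,a-b+1$ on the diagonal and $b-1,\dots,1$ next to it \cite{dued}. Each entry is within $t/2$ of the square root of its length, except with probability $2e^{-ct^2}$. The bidiagonal matrix of these square roots has norm at most $\sqrt a+\sqrt b$. By Gershgorin's theorem applied to its symmetric part, its singular values are at least $\sqrt a-\sqrt b$.

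\medskip
{\em The levels.} Let $f=\lceil c_0\ln n\rceil$, where the absolute constant $c_0$ is fixed at the end of the proof. Starting from $k_h=n$, define $k_i=\lceil k_{i+1}/f\rceil$, and stop at the first value $k_0\le\sqrt n$. For $n\ge n_0$ we have
\[
k_{i+1}/f\le k_i\le2k_{i+1}/f,\qquad k_0\ge\sqrt n/f .
\]
Let $X_i$ consist of the first $k_i$ rows of $X$, and let $W_i=I+X_iX_i^*$. Each $W_i$ is a leading principal submatrix of $W_{i+1}$. Let $S_i$ be its Schur complement there. Put $r_i=\min(w,400k_i)$, let $\tilde Y_i$ be the leading $k_i\times r_i$ block of $\tilde X$, and define
\[
N_i=I+(w/r_i)\tilde Y_i\tilde Y_i^* .
\]
Then $N_h=I+\tilde X\tilde X^*$, and any block of $N_i$ can be applied to a vector in $O(k_i^2)$ operations. We claim that with probability at least $0.9$ we have $\kappa\le160n$ and, for all $i$ and all admissible $\tilde X$,
\begin{equation}
\label{eq:event}
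\tfrac12W_i\preceq N_i\preceq2W_i,\qquad
\frac{w}{144k_{i+1}}I\preceq S_i\preceq\frac{144f^2w}{k_{i+1}}I .
\end{equation}

The bound on $\kappa$ fails with probability at most $0.05$ by Lemma~\ref{lm:law}. For the first relation in \eqref{eq:event}, note that $X_i$ is right unitarily invariant. Hence $(X_iX_i^*)^{-1/2}X_i$ is distributed as $(GG^*)^{-1/2}G$ for a $k_i\times w$ Gaussian $G$. If $r_i<w$, apply \eqref{eq:gauss} with $t=\sqrt{k_i}$ to $G$ and to its first $r_i$ columns. Their singular values lie within ten percent of $\sqrt w$ and $\sqrt{r_i}$, respectively. For $\tilde X=X$ this gives $\frac23W_i\preceq N_i\preceq\frac32W_i$, which is trivial if $r_i=w$. For another admissible $\tilde X$, the matrix $[I,\ \sqrt{w/r_i}\,\tilde Y_i]$ changes by at most $1/10$ in norm. Its singular values are at least one, so $N_i$ changes by a factor between $0.81$ and $1.21$ in the semidefinite order. The first relation follows.

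For the second, write $k=k_{i+1}$. The range of $[I,\ X]^*$ is that of $[G_1,G_2]^*$, and so it is a uniformly distributed subspace of $\C^{n+w}$. Intersect it with the subspace on which coordinates $k+1,\dots,n$ vanish. By unitary invariance, the result, which is the range of $[I,\ X_{i+1}]^*$, is uniformly distributed in $\C^{k+w}$. The orthogonal projector onto it has leading block $W_{i+1}^{-1}$, and $S_i^{-1}$ is the trailing block of $W_{i+1}^{-1}$. Therefore $S_i^{-1}$ is distributed as
\[
G'(G^*G)^{-1}G'^*,
\]
where $G$ is a $(k+w)\times k$ Gaussian matrix and $G'$ consists of its rows $k_i+1,\dots,k$. Apply \eqref{eq:gauss} with $t=\sqrt k/(4f)$. Since $k\le w$, the singular values of $G$ lie in $[\sqrt w/4,\ 3\sqrt w]$. Since $\sqrt k-\sqrt{k-k_i}\ge\sqrt k/(2f)$, those of $G'$ lie in $[\sqrt k/(4f),\ 3\sqrt k]$. The second relation follows.

We have used \eqref{eq:gauss} $O(\ln n)$ times, always with $t^2\ge\sqrt n/(16f^2)$. The total failure probability from these uses is below $0.05$ for $n\ge n_0$. This proves the claim.

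\medskip
{\em The recursion.} If $H$ and $N$ are positive definite and $\beta N^{-1}\preceq H\preceq N^{-1}$, then $j$ steps of Richardson iteration apply the Hermitian matrix $H_j=\sum_{l=0}^{j-1}(I-HN)^lH$, which satisfies
\begin{equation}
\label{eq:rich}
\left(1-(1-\beta)^j\right)N^{-1}\preceq H_j\preceq N^{-1}.
\end{equation}
Assuming the claimed event, we construct Hermitian $P_i$ with $\frac14N_i^{-1}\preceq P_i\preceq N_i^{-1}$. We form $P_0=N_0^{-1}$ explicitly in $O(n^{3/2})$ operations.

Given $P_i$, partition $N_{i+1}$ into blocks $N_{11},N_{12},N_{21},N_{22}$, with $N_{11}$ of order $k_i$. Both $N_{11}$ and $N_i$ are within a factor of two of $W_i$, so
\[
\tfrac1{64}N_{11}^{-1}\preceq\tfrac14P_i\preceq N_{11}^{-1}.
\]
Also $\|N_{11}\|_2\le2\kappa^2=O(n^2)$. By \eqref{eq:rich}, $O(\ln n)$ Richardson steps apply a matrix $Y$ with $N_{11}\preceq Y^{-1}\preceq N_{11}+I$. Let $\hat N$ be $N_{i+1}$ with $N_{11}$ replaced by $Y^{-1}$. Since $N_{i+1}\succeq I$, we have $N_{i+1}\preceq\hat N\preceq2N_{i+1}$. Its inverse is
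\begin{equation}
\label{eq:block}
\hat N^{-1}=\begin{bmatrix}Y&0\\0&0\end{bmatrix}
+\begin{bmatrix}-YN_{12}\\ I\end{bmatrix}\hat S^{-1}\begin{bmatrix}-N_{21}Y&I\end{bmatrix},
\qquad\hat S=N_{22}-N_{21}YN_{12}.
\end{equation}
Schur complements respect the semidefinite order, so $\frac12S_i\preceq\hat S\preceq4S_i$. By \eqref{eq:event}, the spectrum of $\hat S$ lies in a known interval whose endpoints have ratio $O(f^2)$. Chebyshev iteration provides a polynomial $\phi$ of degree $O(f)$ with $\frac12\le x\phi(x)\le1$ on that interval. Define $P_{i+1}$ by \eqref{eq:block} with $\phi(\hat S)$ in place of $\hat S^{-1}$. Then $\frac12\hat N^{-1}\preceq P_{i+1}\preceq\hat N^{-1}$, which gives the required bounds on $P_{i+1}$.

\medskip
{\em The cost.} All iteration counts are fixed in advance, so the cost does not depend on whether the event holds. If $T_i$ is the cost of applying $P_i$, then
\[
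T_{i+1}\le c_1f\ln n\,(T_i+k_{i+1}^2)
\]
for an absolute constant $c_1$ independent of $f$. Choose $c_0=5c_1$. For $n\ge n_0$ we have $T_0\le f^2k_0^2$. If $T_i\le f^2k_i^2$, then $T_i\le4k_{i+1}^2$ and hence $T_{i+1}\le f^2k_{i+1}^2$. By induction, $T_h=O(n^2\ln^2n)$. Finally, $O(\ln(2/\epsilon))$ steps of \eqref{eq:rich} with $H=P_h$ and $N=N_h$ give the matrix $Z$ of the lemma in $O(n^2\ell^3)$ operations. This completes the proof.

\end{document}
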